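# A Short Proof of the Local Correctness of $\ell^1$-minimization for Dictionary Learning

Claude

*Autonomous unpublished manuscript*

**Abstract**

Geng, Wang and Wright proved that an incoherent, possibly overcomplete dictionary $A\in\mathbb R^{m\times n}$ and a random matrix $X\in\mathbb R^{n\times p}$ with $k$-sparse columns form, with high probability, a local minimum of the $\ell^1$ norm over all factorizations of $AX$. We give a short, self-contained proof of their theorem. An exact identity reduces it to one scalar inequality for the rows of $X$, and this inequality follows from the standard symmetrization and contraction argument. No linearization, dual certificate or matrix concentration bound is needed. The proof also gives an explicit neighborhood of optimality, and lowers the sufficient number of samples from order $n^3k$ to order $(n^2/k)\log n$.

## 1 Introduction

In dictionary learning, one observes $Y=AX$, where the dictionary $A$ has unit-norm columns and the coefficient matrix $X$ has sparse columns, and one tries to recover both factors. Gribonval and Schnass [GS10] analyzed the program

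$$\text{minimize } \|X'\|_1\quad\text{subject to}\quad A'X'=Y,\quad \|A_i'\|=1\ \ \forall\, i. \tag{1.1}$$

Since the feasible set is not convex, a first question is whether $(A,X)$ is even a local minimum. They showed that it is for incoherent square dictionaries and random sparse coefficients. Geng, Wang and Wright [GWW11] then settled the overcomplete case.

The proof in [GWW11] is long. It passes to the tangent space of the feasible set and builds an approximate dual certificate by a golfing scheme, with the help of decoupling and the Kahane–Khintchine inequality. It then controls an $np\times np$ random operator through matrix Chernoff bounds. We replace all of these steps by one fact about $X$:

> If the square matrix $B$ has zero diagonal, then only an $O(k/n)$ fraction of the $\ell^1$ norm of $BX$ lies on the support of $X$.

For any other feasible pair $(A',X')$, the difference $X'-X$ equals such a product $BX$, up to an error controlled by incoherence and the distance from $A'$ to $A$. So when $A'$ is near $A$, most of $X'-X$ lies off the support of $X$, and the $\ell^1$ norm can only increase.

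### 1.1 Organization

Section 2 states the theorem and an explicit strengthening, and compares them with earlier work. Section 3 gives the deterministic half of the proof, and Section 4 the probabilistic half. The one standard tool we use is proved in Appendix A.

### 1.2 Notation

We follow the notation of [GWW11]. For a matrix $M$, we write $M^*$ for its transpose, $M_i$ for its $i$-th column and $\|M\|$ for its operator norm. The norms $\|M\|_1=\sum_{ij}|M_{ij}|$ and $\|M\|_\infty=\max_{ij}|M_{ij}|$ are entrywise. For vectors, $\|\cdot\|$ is the Euclidean norm. The maps $P_S$ (on vectors) and $\mathcal P_\Omega$ (on matrices) set to zero all entries outside the indicated set. We write $[n]=\{1,\dots,n\}$. Logarithms are natural.

## 2 Main Result

Fix $A\in\mathbb R^{m\times n}$ with unit-norm columns and coherence $\mu=\max_{i\ne l}|\langle A_i,A_l\rangle|$, with the convention $1/0=\infty$. The columns of $X\in\mathbb R^{n\times p}$ are

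$$x_j=P_{\Omega_j}v_j,\qquad \Omega_j \text{ a uniform $k$-subset of } [n],\qquad v_j\sim\mathcal N(0,\sigma^2I), \tag{2.1}$$

where $k\ge1$, $\sigma=\sqrt{n/(kp)}$, and all the $\Omega_j$ and $v_j$ are independent. Let $\Omega=\{(i,j): i\in\Omega_j\}$ be the support of $X$, and let $\Omega^i=\{j: i\in\Omega_j\}$ be the support of its $i$-th row. The feasible set of (1.1) is

$$\mathcal M=\{(A',X')\in\mathbb R^{m\times n}\times\mathbb R^{n\times p} : A'X'=AX,\ \|A'_i\|=1\ \forall\, i\}.$$

**Theorem 2.1** ([GWW11, Theorem 2.1]). *There are numerical constants $C_1,C_2,C_3>0$ with the following property. If $p\ge 2$ and $k\le\min\{C_1/\mu,\,C_2n\}$, then $(A,X)$ is a local minimum of $\|X'\|_1$ over $\mathcal M$ with probability at least*

$$1-C_3\|A\|^2n^{3/2}k^{1/2}p^{-1/2}\log p. \tag{2.2}$$

The condition $p\ge2$ is implicit in [GWW11]. At $p=1$ the expression (2.2) equals one, while the conclusion fails already for $A=I$ and $k=2$.

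We obtain Theorem 2.1, with $C_1=C_2=1/20$ and $C_3=15$, from the case $r=k$ of the following statement.

**Theorem 2.2.** *Let $k\le r\le\frac1{20}\min\{n,1/\mu\}$. With probability at least*

$$1-2n^2\exp\Big(-\frac{rp}{16\pi n^2}\Big), \tag{2.3}$$

*every $(A',X')\in\mathcal M$ with $\max_i\|A_i'-A_i\|\le 1/(30r)$ satisfies*

$$\|X'\|_1\ \ge\ \|X\|_1+\tfrac15\|X'-X\|_1, \tag{2.4}$$

*and $X'=X$ only if $A'=A$. In particular, $(A,X)$ is then a strict local minimum.*

### 2.1 Comparison to existing results

The only earlier proof of Theorem 2.1 known to us is the original one. For square dictionaries, Wu and Yu [WY18] and Wang, Wu and Yu [WWY20] found nearly sharp conditions for local optimality. For overcomplete dictionaries, Gribonval, Jenatton and Bach [GJB15] treat a penalized objective, with nonzero coefficients bounded above and away from zero, and Sun and Huang [SH25] treat an objective with a volume term. These results concern different settings from Theorem 2.1.

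Several of our ingredients come from earlier work:

- Proving $\ell^1$ optimality by showing that perturbations lie mostly off the support is the classical null space argument [DE03, GN03].
- Deleting row $i$ of $X$ and splitting the samples according to $\Omega^i$ is the basis of the optimality conditions in [GS10].
- Inequalities of the type (3.1) below were used by Spielman, Wang and Wright [SWW12] to recover square dictionaries. The required concentration estimates were sharpened in [LV15, BN16, Ada16].
- Section 4 adapts Adamczak's argument [Ada16], which applies symmetrization and contraction over the $\ell^1$ ball, to supports of fixed size and to a small fraction $\tau$.

The new step is Lemma 3.1, which shows that such an inequality alone implies local optimality for overcomplete dictionaries.

### 2.2 Discussion

With $r=k$, the failure probability in (2.3) is small once $p\ge C(n^2/k)\log n$. This is the order obtained in [GS10] for square dictionaries, so it closes the gap pointed out in [GWW11, Section 2.1]. The largest admissible $r$ needs only $p\ge Cn\max\{1,n\mu\}\log n$, at the cost of a smaller neighborhood. We have not optimized the constants, and we make no claim about noise, global optimality, or sparsity beyond order $1/\mu$.

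## 3 Local Properties and the Null Space Condition

This section is deterministic. Let $0<\tau<1$. Call $X$ **$\tau$-balanced** if, for every $i\in[n]$ and every nonzero $b\in\mathbb R^n$ with $b_i=0$,

$$\sum_{j\in\Omega^i}|b^*x_j|\ <\ \tau\sum_{j=1}^p|b^*x_j|. \tag{3.1}$$

This condition does not involve $A$, and it differs from the tangent space estimate called balancedness in [GWW11]. Applying it to each row of a matrix $B\in\mathbb R^{n\times n}$ and summing gives

$$\|\mathcal P_\Omega[BX]\|_1\le\tau\|BX\|_1\qquad\text{whenever $B$ has zero diagonal.} \tag{3.2}$$

**Lemma 3.1.** *Let $n\ge2$ and let $X$ be $\tau$-balanced. For $(A',X')\in\mathcal M$, put*

$$\nu=\mu+\tfrac32\max_i\|A_i'-A_i\|,\qquad \kappa=\tau+(n\tau+k)\nu.$$

*Then $\|X'\|_1\ge\|X\|_1+(1-2\kappa)\|X'-X\|_1$. Moreover, $X'=X$ only if $A'=A$.*

*Proof.* Let $H=X'-X$ and $D=A'-A$. The constraint $A'X'=AX$ says that $A'H=-DX$. Multiplying on the left by $\frac12(A+A')^*$ gives

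$$H+MH=BX,\qquad\text{where}\quad M=\tfrac12(A+A')^*A'-I,\quad B=\tfrac12(A+A')^*(A-A'). \tag{3.3}$$

The diagonal of $B$ vanishes, because $B_{ii}=\frac12(\|A_i\|^2-\|A_i'\|^2)=0$. Also $M=(A^*A-I)+A^*D+\frac12D^*A'$, so $\|M\|_\infty\le\nu$.

Each entry in column $j$ of $MH$ is therefore at most $\nu\|H_j\|_1$ in magnitude. A column has $n$ entries, of which $k$ lie in $\Omega$. Hence

$$\|MH\|_1\le n\nu\|H\|_1,\qquad \|\mathcal P_\Omega[MH]\|_1\le k\nu\|H\|_1 .$$

Combining these bounds with (3.2) and (3.3),

$$\begin{aligned}
\|\mathcal P_\Omega H\|_1&\le\|\mathcal P_\Omega[BX]\|_1+\|\mathcal P_\Omega[MH]\|_1\\
&\le\tau\|H+MH\|_1+k\nu\|H\|_1\ \le\ \kappa\|H\|_1 .
\end{aligned}$$

Since $X$ vanishes off $\Omega$,

$$\|X+H\|_1\ \ge\ \|X\|_1-\|\mathcal P_\Omega H\|_1+\|\mathcal P_{\Omega^c}H\|_1\ \ge\ \|X\|_1+(1-2\kappa)\|H\|_1 .$$

For the last claim, suppose $H=0$. Then each row $d^*$ of $D$ satisfies $d^*X=0$. For any $i$, the vector $b=d-d_ie_i$ has $b_i=0$, and $b^*x_j=-d_iX_{ij}=0$ for all $j\notin\Omega^i$. This contradicts (3.1) unless $b=0$. So $d$ is a multiple of every $e_i$, and thus $d=0$. □

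The factor $n\nu$ in this proof can be as large as order $n/k$. It is harmless because, as we show next, $\tau$ can be taken as small as $2k/n$.

## 4 Balancedness Property

**Theorem 4.1.** *If $2k/n\le\tau\le1/2$, then the random matrix (2.1) is $\tau$-balanced with probability at least $1-2n^2\exp\big(-\tau p/(32\pi n)\big)$.*

### 4.1 Proof of Theorem 4.1

Condition (3.1) is invariant under scaling $X$, so we take $\sigma=1$. Write $\theta=k/n\le\tau/2$. Fix $i$, and set

$$K=\{b\in\mathbb R^n: b_i=0,\ \|b\|_1=1\},\qquad w_j=\mathbf 1_{i\in\Omega_j}-\tau,\qquad F(b)=\sum_{j=1}^p w_j|b^*x_j| .$$

By homogeneity, (3.1) holds for this $i$ exactly when $F<0$ on $K$. We bound the mean of $F$ in paragraph (i) and its fluctuations in paragraph (ii).

**(i) The mean.** Fix $b\in K$ and write $S=\Omega_1$. Given $S$, the variable $b^*x_1$ is Gaussian, and its expected magnitude is $\sqrt{2/\pi}\,\|P_Sb\|$.

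Let $S'=S$ if $i\in S$. Otherwise, form $S'$ by replacing a uniformly random element of $S$ with $i$. By symmetry, $S'$ has the law of $S$ conditioned on $i\in S$. Since $b_i=0$, we have $\|P_{S'}b\|\le\|P_Sb\|$. Therefore

$$\mathbb E\big[\mathbf 1_{i\in S}\|P_Sb\|\big]=\theta\,\mathbb E\|P_{S'}b\|\le\theta\,\mathbb E\|P_Sb\| .$$

By Cauchy–Schwarz, $\mathbb E\|P_Sb\|\ge\mathbb E\|P_Sb\|_1/\sqrt k=\theta/\sqrt k$. It follows that

$$\mathbb EF(b)\ \le\ -p(\tau-\theta)\sqrt{2/\pi}\;\mathbb E\|P_Sb\|\ \le\ -\gamma,\qquad\text{where}\quad \gamma=\frac{p\tau\theta}{\sqrt{2\pi k}} . \tag{4.1}$$

**(ii) The fluctuations.** Let $Z=\max_{b\in K}(F(b)-\mathbb EF(b))$. Let $g=\sum_j\varepsilon_jw_jx_j$, where the $\varepsilon_j$ are independent uniform signs, independent of everything else. Let $0<\lambda\le1/2$. Since $\max_{b\in K}b^*g=\max_{l\ne i}|g_l|$, symmetrization and contraction (Lemma A.1) give

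$$\mathbb Ee^{\lambda Z}\ \le\ \mathbb E\exp\Big(2\lambda\max_{l\neq i}|g_l|\Big)\ \le\ \sum_{l\ne i}\mathbb E\big[e^{2\lambda g_l}+e^{-2\lambda g_l}\big].$$

Fix $l\ne i$. Given the supports and the signs, $g_l$ is a centered Gaussian with variance $\sum_j\xi_j$, where $\xi_j=w_j^2\,\mathbf 1_{l\in\Omega_j}$. The $\xi_j$ are iid and lie in $[0,1]$. Since $w_1^2\le\mathbf 1_{i\in\Omega_1}+\tau^2$,

$$\mathbb E\xi_1\ \le\ \frac{k(k-1)}{n(n-1)}+\tau^2\theta\ \le\ \theta^2+\tau^2\theta\ \le\ \tau\theta .$$

Using $e^t\le1+2t$ for $t\in[0,1]$, we get

$$\mathbb Ee^{\pm2\lambda g_l}=\big(\mathbb Ee^{2\lambda^2\xi_1}\big)^p\le(1+4\lambda^2\tau\theta)^p\le e^{4\lambda^2p\tau\theta}.$$

Thus

$$\mathbb Ee^{\lambda Z}\le2n\,e^{4\lambda^2p\tau\theta}. \tag{4.2}$$

**(iii) Conclusion.** By (4.1), if $F(b)\ge0$ for some $b\in K$, then $Z\ge\gamma$. Markov's inequality and (4.2), with $\lambda=1/(8\sqrt{2\pi k})$, give

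$$\mathbb P[Z\ge\gamma]\ \le\ 2n\exp\Big(p\tau\theta\Big(4\lambda^2-\frac{\lambda}{\sqrt{2\pi k}}\Big)\Big)\ =\ 2n\exp\Big(-\frac{\tau p}{32\pi n}\Big).$$

A union bound over $i\in[n]$ finishes the proof. □

### 4.2 Proof of Theorems 2.2 and 2.1

*Proof of Theorem 2.2.* Take $\tau=2r/n$, so that $2k/n\le\tau\le1/10$. By Theorem 4.1, $X$ is $\tau$-balanced with probability at least (2.3). On this event, apply Lemma 3.1 to any $(A',X')\in\mathcal M$ with $\max_i\|A_i'-A_i\|\le1/(30r)$. We have

$$\nu\le\frac1{20r}+\frac1{20r}=\frac1{10r},\qquad \kappa\le\frac1{10}+3r\nu\le\frac25 .$$

This gives (2.4), and the lemma also shows that $X'=X$ only if $A'=A$. □

*Proof of Theorem 2.1.* Take $C_1=C_2=1/20$, and apply Theorem 2.2 with $r=k$. Put $t=32\pi n^3/(kp)$. Since $e^{-s}\le2/s^2$ for $s>0$, the failure probability is at most

$$\min\{1,t^2\}\ \le\ \sqrt t\ =\ \sqrt{32\pi}\;n^{3/2}k^{-1/2}p^{-1/2}.$$

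We have $\|A\|\ge1$, $k\ge1$ and $15\log p\ge15\log2>\sqrt{32\pi}$. So (2.2) holds with $C_3=15$. □

## A Technical Tools

The following lemma combines two textbook facts, symmetrization and the contraction principle [LT91, Lemma 6.3 and Theorem 4.12]. We need contraction only for the absolute value, where the usual proof takes a few lines.

**Lemma A.1.** *Let $K\subset\mathbb R^n$ be nonempty and compact. Let $(w_j,x_j)\in[-1,1]\times\mathbb R^n$, $j\in[p]$, be independent pairs with $\mathbb E\|x_j\|<\infty$, and put $F(b)=\sum_jw_j|b^*x_j|$. Let $\varepsilon_1,\dots,\varepsilon_p$ be independent uniform signs, independent of these pairs. Then for every $\lambda>0$,*

$$\mathbb E\exp\Big(\lambda\max_{b\in K}\big(F(b)-\mathbb EF(b)\big)\Big)\ \le\ \mathbb E\exp\Big(2\lambda\max_{b\in K}\sum_j\varepsilon_jw_j\,b^*x_j\Big).$$

*Proof.* Write $f_j(b)=w_j|b^*x_j|$, and let $(f_j')$ be an independent copy of $(f_j)$. All maxima below are over $K$. By Jensen's inequality, the left side is at most

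$$\mathbb E\exp\Big(\lambda\max\sum_j(f_j-f_j')\Big)=\mathbb E\exp\Big(\lambda\max\sum_j\varepsilon_j(f_j-f_j')\Big)\le\mathbb E\exp\Big(2\lambda\max\sum_j\varepsilon_jf_j\Big).$$

The equality holds because the differences $f_j-f_j'$ are independent and symmetric. For the inequality, bound the maximum by $\max\sum_j\varepsilon_jf_j+\max\sum_j(-\varepsilon_j)f_j'$ and apply Cauchy–Schwarz.

We now remove the absolute values, one index $j$ at a time. Condition on everything except $\varepsilon_j$. Let $u(b)=w_jb^*x_j$, and let $a(b)$ be the sum of the other $p-1$ terms. The maximum then takes the two values $\max(a\pm|u|)$ with equal probability. Removing the $j$-th absolute value replaces them by $m_\pm=\max(a\pm u)$. But

$$\max(a+|u|)=\max\{m_+,m_-\},\qquad \max(a-|u|)\le\min\{m_+,m_-\}.$$

Since $t\mapsto e^{2\lambda t}$ is increasing, the replacement cannot decrease the expectation. After $p$ replacements we reach the right side of the lemma. □
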